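\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\ee}{\mathsf e}
\newcommand{\gh}{\gamma_H}
\newcommand{\ld}{|\log\delta|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}

\title[Sharp van der Merwe law and critical radius]
{The sharp van der Merwe law and the critical radius for biphase rods
with dislocations at the interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the three-dimensional nonlinear model of M\"uller and Palombaro
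for a rod made of two crystals with lattice mismatch $\delta$, and minimize
over all dislocation networks on the interface with Burgers vectors in a
given lattice. First, we find the minimal energy up to a factor $1+o(1)$ as
$\delta\to0$, uniformly in the radius of the rod. In particular, we obtain
van der Merwe's law $\kappa\,\delta\ld$ for the energy per unit area, with
the exact constant. Then, we show that dislocations become favorable at
radius $(\rho_c+o(1))\ld/\delta$, and we characterize $\rho_c$. No regularity
or separation of the dislocation lines is assumed, and no core energy is added.
\end{abstract}

\maketitle

\section{Introduction}

We study a rod made of two elastic crystals with slightly different lattice
constants, which meet along a flat interface where dislocations may form.
Our first aim is to compute the minimal energy to leading order in the
mismatch, for every radius of the rod and with no restriction on the shape of
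the dislocation network. Our second aim is to locate the radius at which
dislocations start to pay off.

Both questions arise for nanowire heterostructures. A thin wire absorbs the
mismatch $\delta$ elastically, whereas a thick one relieves it through misfit
dislocations. Computations with prescribed dislocations in linear elasticity
predict an energy of order $\delta\ld$ per unit area \cite{vdm} and give
estimates for the critical radius \cite{egcs}.

M\"uller and Palombaro \cite{mp} introduced the nonlinear model used here and
derived from it a rod theory. They proved \cite[Theorem 3.6]{mp} that for
large radius $r$ dislocations reduce the energy to a fraction of the
dislocation-free energy, which is proportional to $r^3$. Fanzon, Palombaro
and Ponsiglione \cite{fpp} showed that the optimal energy is asymptotically
proportional to $r^2$ if one crystal is rigid and the lines lie on a square
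grid; see \cite{lps} for an atomistic model. The order $\delta\ld$ was
recently established, up to constant factors, by Corica and Spadaro
\cite{cs}. Their model is two-dimensional, is based on \cite{ll}, and leaves
the position of the defects free.

Exact constants are known in linearized models. The paper \cite{dps} treats a
one-dimensional interface. Conti, Garroni and M\"uller \cite{cgm11,cgm23}
compute the $\Gamma$-limits of a planar phase-field model with a positive
definite interaction kernel. Our limit functional is the counterpart of the
one in \cite{cgm23}, and the construction of the density $g_R$ below is
theirs. In nonlinear elasticity with mixed growth, $\Gamma$-limits are known
for point dislocations in the plane \cite{gin} and for dilute lines in space
\cite{cgma}.

We now describe the model. Write $x=(x_1,x')\in\R\times\R^2$ and measure
lengths in units of the atomic distance. The rod is $\R\times rS$, where $S$
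is a bounded convex open set containing the origin, for instance the unit
disk. A map is called \emph{piecewise} $W^{1,p}$ if it is $W^{1,p}$ on each
side of $\{x_1=0\}$, for $x_1$ in bounded intervals. We denote by $\nabla u$
its gradient off the interface and by $[u]:=u(0^+,\cdot)-u(0^-,\cdot)$ its
jump. Fix $p\in(1,2)$ and a lattice $\B\subset\R^3$ of rank three. A piecewise
$W^{1,p}$ map $u:\R\times rS\to\R^3$ is \emph{admissible} if
$$[u]\in\B\quad\text{a.e. in } rS .$$
When $[u]$ is piecewise constant, its discontinuity lines are the dislocations
of \cite{mp} and its increments across them are the Burgers vectors. We allow
every measurable $[u]$; our upper bounds use only polygonal networks.

Let $\det H>0$. The energy is $E(u):=\int_{\R\times rS}W(x,\nabla u)\,dx$, where
$$W(x,F):=W_1(F)\ \text{ if }x_1<0,\qquad W(x,F):=W_2(FH^{-1})\ \text{ if }x_1>0 .$$
Set $\Phi(t):=t^2$ for $0\le t\le1$ and $\Phi(t):=\frac2pt^p+1-\frac2p$ for
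$t\geq1$. We assume, for $i=1,2$, that

\smallskip\noindent
(i) $W_i$ is continuous and frame indifferent;

\noindent
(ii) $C^{-1}\Phi(\dist(F,SO(3)))\le W_i(F)\le C\,\Phi(\dist(F,SO(3)))$;

\noindent
(iii) $W_i(I+G)=Q_i(G)+o(|G|^2)$ as $G\to0$, for a quadratic form $Q_i$.

\smallskip\noindent
Conditions (i)--(ii) are equivalent to those of \cite{mp}. We write $Q(x,G)$
for $Q_1(G)$ if $x_1<0$ and for $Q_2(G)$ if $x_1>0$; it is comparable to
$|\sym G|^2$. The quantities to be compared are
$$\gh(r):=\inf\{E(u):u\text{ admissible}\},\qquad
\gh^0(r):=\inf\{E(u):[u]=0\}=r^3\gh^0(1).$$
In \cite{mp} the gradient is also required to equal $I$ and $H$ at the two
ends of the rod. This does not change the infima, by the arguments of
\cite[Propositions 3.1 and 4.2]{mp}.

Unless stated otherwise $H=I+\delta A$, with $A$ fixed and $\delta\to0^+$. We
put $A_x:=A\,1_{\{x_1>0\}}$ and $H_x:=I+\delta A_x$. For a $3\times3$ matrix
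$P$, let $P'$ consist of its last two columns. We assume that the mismatch is
not trivial, that is, $(A+K)'\ne0$ for every skew matrix $K$.

For a unit vector $n\in\R^2$, identified with $(0,n)$, let
$\ee:=\cos\theta\,n+\sin\theta\,e_1$ and $\ee':=d\ee/d\theta$. The classical
line tension of a straight dislocation with normal $n$ (see \cite{hl,cgo}) is
\begin{equation}\label{psi}
\psi(b,n):=\min\Big\{\int_0^{2\pi}Q\big(\ee,f(\theta)\otimes\ee'+a\otimes\ee\big)\,d\theta\;:\;
a\in\R^3,\ \int_0^{2\pi}f\,d\theta=-b\Big\}.
\end{equation}
For $R\in SO(3)$ and $P\in\R^{3\times2}$ define, using finite sums,
$$g_R(P):=\inf\Big\{\sum_it_i\psi(b_i,n_i):P=\sum_it_i\,b_i\otimes n_i,\
t_i>0,\ b_i\in R^T\B\Big\}.$$
The rotation appears because, as in \cite{mp}, Burgers vectors are measured in
the deformed configuration. For $\rho>0$ and piecewise $H^1$ maps $v$ set
$$\I_\rho(R,v):=\int_{\R\times S}Q(x,\nabla v-A_x)\,dx+\frac1\rho\int_Sg_R(D[v]),
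\qquad \M(\rho):=\inf_{R,v}\I_\rho(R,v).$$
Let $\M(0)$ be the infimum of the first term under the constraint $[v]=0$, and let
$$\kappa:=\min\{g_R((A+K)'):R\in SO(3),\ K\text{ skew}\}.$$

In Theorem \ref{main} we prove that, uniformly in $r>0$,
$$\gh(r)=(1+o(1))\,\delta^2r^3\,\M\Big(\frac{\delta r}{\ld}\Big).$$
In particular, $\gh(r)$ is comparable to $\min\{\delta^2r^3,\delta\ld r^2\}$, and
$$\lim_{r\to\infty}\frac{\gh(r)}{|rS|}=(\kappa+o(1))\,\delta\ld .$$
For isotropic materials with $\B=\Z^3$ and $H=(1-\delta)I$ we recover the
classical value $\kappa=\mu/(2\pi(1-\nu))$. The square grid of edge
dislocations is thus asymptotically optimal among all interface networks.

In Theorem \ref{critical} we show, for a circular cross-section and $W_i$ of
class $C^3$ near $I$, that the critical radius is $(\rho_c+o(1))\ld/\delta$.
Above it, dislocations save a fixed fraction of the energy. Below it, no
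dislocation that sweeps a fixed fraction of the interface is favorable. If
$Q_1=Q_2$, not even a dislocation that sweeps a single atomic cell is
favorable. We do not exclude smaller loops, so we do not claim the exact
identity $\gh(r)=\gh^0(r)$. Nor do we treat dislocations off the interface.

The main tool is Theorem \ref{scales}, a lower bound with the exact constant
for arbitrary networks. Where \cite{cgm11} uses iterated mollification to find
scales without microstructure, we blow up a counterexample of minimal size.
This requires neither a positive kernel nor a bound on the length of the network.

\section{Preliminary results}

We write $C,c$ for positive constants that may change from line to line. Set
$\Om_M:=(-M,M)\times S$, $\omega_\ell:=\{x':B_\ell(x')\subset\omega\}$ and
$\alpha:=(p-1)/2$. The function $\Phi$ is convex, and
$\lambda^2\Phi(t)\le\Phi(\lambda t)\le\lambda^p\Phi(t)$ for $0\le\lambda\le1$.
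Jensen's inequality for the measure $dt/(2\sqrt t)$ gives, for $f\ge0$,
\begin{equation}\label{jensen}
\Phi\Big(\int_0^1f\,dt\Big)\le2\int_0^1t^\alpha\,\Phi(f)\,dt .
\end{equation}

We fix a particular mollifier. Let $X_i$ be independent and uniformly
distributed in $B_1\subset\R^2$, and let $\zeta$ be the density of
$\sum_{i\ge1}2^{-i}X_i$. It is smooth, even and supported in $\overline{B_1}$.
Put $\zeta_\ell:=\ell^{-2}\zeta(\cdot/\ell)$, and let $\pi_{\ell,N}$ be the law
of $\ell\sum_{i=1}^N2^{-i}X_i$, with $\pi_{\ell,0}$ the Dirac mass at $0$. Then
\begin{equation}\label{semigroup}
\zeta_\ell=\pi_{\ell,N}*\zeta_{2^{-N}\ell},\qquad
\pi_{\ell,N+i}=\pi_{\ell,N}*\pi_{2^{-N}\ell,i}.
\end{equation}

The following form of the rigidity estimate of \cite{fjm} is
\cite[Proposition 2.3]{mp}.

\begin{theorem}\label{rigidity}
Let $U\subset\R^3$ be a bounded Lipschitz domain. For each
$u\in W^{1,p}(U;\R^3)$ there is $R\in SO(3)$ with
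$\int_U\Phi(|\nabla u-R|)\le C(U)\int_U\Phi(\dist(\nabla u,SO(3)))$.
\end{theorem}

The integral in \eqref{psi} is at least $c(|a|^2+\|f\|_2^2)$. Indeed, the
components of the symmetric part along $\ee\otimes\ee$ and
$(e_1\times n)\otimes\ee$ control $a$, and $|\sym(f\otimes\ee')|\ge|f|/\sqrt2$.
Hence $\psi(\cdot,n)$ is a quadratic form comparable to $|b|^2$, and the
optimal $f$ is bounded, by its Euler--Lagrange equation. Since $\B$ is
discrete, $g_R$ is a norm. Rotating the $b_i$ in a decomposition shows that
$|g_R(P)-g_{\tilde R}(P)|\le C|R-\tilde R||P|$. Thus $\int g_R(D\phi)$, taken
to be infinite if $\phi\notin BV$, is lower semicontinuous in
$(R,\phi)\in SO(3)\times L^1_{loc}$.

\begin{lemma}\label{limit}
The infima $\M(\rho)$ are attained. The function $\M$ is positive,
nonincreasing and continuous on $[0,\infty)$, and
$\rho\M(\rho)\to\kappa|S|$ as $\rho\to\infty$.
\end{lemma}

\begin{proof}
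Suppose that $\int Q(x,\nabla v_j-A_x)$ and $|D[v_j]|(S)$ are bounded.
Subtract from $v_j$ an infinitesimal rigid motion, and a further constant on
$\{x_1>0\}$. By Korn's inequality we may assume that
$v_j-1_{\{x_1>0\}}K_jx$ is bounded in $H^1$ on both halves of each $\Om_M$,
with $K_j$ skew. The bound on $D[v_j]$ then bounds $K_j'$, hence $K_j$. So a
subsequence converges weakly, and both terms of $\I_\rho$ are lower
semicontinuous. This gives minimizers.

If the elastic term vanishes, then $D[v]=(A+K)'dx'$ with $K$ skew. Hence
$\M>0$. As $\rho\to0$, minimizers satisfy $D[v]\to0$, which gives continuity
at $0$. Continuity elsewhere holds because $\M$ is nonincreasing and
$\rho\M(\rho)$ is nondecreasing. The maps $1_{\{x_1>0\}}(A+K)x$ show that
$\rho\M(\rho)\le\kappa|S|$. Therefore the elastic term of minimizers tends to
zero as $\rho\to\infty$, and lower semicontinuity gives the limit.
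\end{proof}

The next lemma is where the discreteness of the jump is turned into an estimate.

\begin{lemma}\label{differences}
Let $\omega\subset\R^2$ be bounded, open and convex. Let $w$ be piecewise
$W^{1,1}$ on $(-t,t)\times\omega$, with $\phi:=[w]\in\e R^T\B$. For $|h|\le2t$,
$$\int_{\omega\cap(\omega-h)}|\phi(x'+h)-\phi(x')|\,dx'\le\frac{C\e}{t}
\int_{(-t,t)\times\omega}\Big(\frac{|x_1|}t\Big)^\alpha
\Phi\Big(\frac{t|\nabla w|}\e\Big)\,dx .$$
\end{lemma}

\begin{proof}
Let $F(x'):=\int_{-t}^t|\nabla w(x_1,x')|\,dx_1$. On each side of the
interface, join $(0,x')$ to $(0,x'+h)$ by three segments, the middle one lying
at distance $s$ from the interface. Averaging over $s\in(0,t)$ gives
$$|\phi(x'+h)-\phi(x')|\le F(x')+F(x'+h)+2\int_0^1F(x'+\lambda h)\,d\lambda .$$
Every $b\in\e R^T\B$ satisfies $|b|\le C\e\,\Phi(|b|/\e)$. The claim now follows
from the convexity of $\Phi$ and from \eqref{jensen}.
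\end{proof}

The last lemma closes the ends of a finite rod.

\begin{lemma}\label{ends}
Let $M\ge2$, $U:=\Om_M\setminus\overline{\Om_{M-1}}$ and $v\in H^1(U;\R^3)$.
There is a map on $\{|x_1|>M-1\}\times S$ that equals $x+\delta v$ for
$|x_1|=M-1$ and has energy at most
$$C\delta^2\int_UQ(x,\nabla v-A_x)+C\delta^4\Big(1+\int_U|\nabla v|^2\Big)^2,$$
with $C$ independent of $M$.
\end{lemma}

\begin{proof}
On each component of $U$, let $K$ be the mean of the skew part of
$\nabla v-A_x$. Let $a$ be the affine map with gradient $e^{\delta K}H_x$ and
with the same mean as $x+\delta v$. By the Korn and Poincar\'e inequalities,
$\|x+\delta v-a\|_{H^1}^2$ is bounded by the displayed quantity. Pass from
$x+\delta v$ to $a$ with a cut-off function in $x_1$, and use $\Phi(t)\le t^2$.
\end{proof}

\section{The energy of an arbitrary network}

For $\eta\in(0,1)$ we set
$$f_\eta(x,G):=Q(x,G)\,1_{\{|G|\le\eta\}}+\eta\,\Phi(|G|),\qquad
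Q_\eta(x,G):=Q(x,G)+\eta|G|^2 .$$

\begin{theorem}\label{scales}
For every $\eta\in(0,1)$ there is $\ell_0\ge1$ with the following property.
Let $\e,\ell>0$ and $R\in SO(3)$, let $\omega\subset\R^2$ be bounded and open,
and let $w$ be piecewise $W^{1,p}$ on $(-\ell,\ell)\times\omega$, with
$[w]\in\e R^T\B$. Then
\begin{equation}\label{key}
(1-\eta)\,\e\log\frac{\ell}{\ell_0\e}\int_{\omega_\ell}
g_R\big(\nabla(\zeta_\ell*[w])\big)\,dx'
\le\int_{(-\ell,\ell)\times\omega}f_\eta(x,\nabla w)\,dx .
\end{equation}
\end{theorem}

\begin{proof}
By scaling we may take $\e=1$. For $x'\in\omega_\ell$ define
\begin{align*}
m_\ell(x')&:=g_R\big(\nabla(\zeta_\ell*[w])(x')\big),\\
k_\ell(x')&:=\ell^{-2}\int_{(-\ell,\ell)\times B_\ell(x')}
(|y_1|/\ell)^\alpha\,\Phi(|\nabla w|)\,dy,\\
E_\ell(x')&:=\int_{|y_1|<\ell}\zeta_\ell(x'-y')f_\eta(y,\nabla w)\,dy
+\eta'\sum_{i\ge0}\pi_{\ell,i}*k_{2^{-i}\ell}(x').
\end{align*}
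For fixed $y_1$, the sum of $(2^i|y_1|/\ell)^\alpha$ over those $i$ with
$2^i|y_1|<\ell$ is bounded. Hence we can choose $\eta'=\eta'(\eta)>0$ so that
$\int_{\omega_\ell}E_\ell\le(1+\eta/2)\int f_\eta(x,\nabla w)$. With
$a:=1-\eta/2$, it is enough to find $\ell_0$ such that, for all data,
\begin{equation}\label{claim}
E_\ell(x')\ge a\log(\ell/\ell_0)\,m_\ell(x').
\end{equation}

\smallskip\noindent
1. \emph{A minimal counterexample.}
Suppose that \eqref{claim} fails for a given $\ell_0$. It is trivial for
$\ell\le\ell_0$. Thus, after halving $\ell$ finitely many times and moving
$x'$, we may assume that it fails at $(\ell,x')$ but holds everywhere at each
scale $2^{-N}\ell$, $N\ge1$. By \eqref{semigroup} and the convexity of $g_R$,
$$\pi_{\ell,N}*E_{2^{-N}\ell}(x')\ge a\log(2^{-N}\ell/\ell_0)\,m_\ell(x');$$
this is trivial if the logarithm is negative. Subtracting this from the failed
inequality and using \eqref{semigroup} again, we find for all $N\ge1$
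\begin{equation}\label{top}
\int_{2^{-N}\ell<|y_1|<\ell}\zeta_\ell(x'-y')f_\eta(y,\nabla w)\,dy+\eta'k_\ell(x')
<aN\log2\;m_\ell(x').
\end{equation}

Assume that no $\ell_0$ works. Apply the above with $\ell_0=j$ and set
$w_j(y):=w(\ell y_1,x'+\ell y')$, where $\ell=\ell_j>j$. We obtain maps on
$Z:=(-1,1)\times B_1$ with jumps $\phi_j\in R_j^T\B$, and numbers
$m_j:=g_{R_j}(\nabla(\zeta*\phi_j)(0))>0$. Since
$\ell^2\Phi(t/\ell)\ge\Phi(t)$, inequality \eqref{top} yields
\begin{gather}
\int_Z|y_1|^\alpha\,\Phi(|\nabla w_j|)\,dy\le Cm_j,\label{control}\\
\int_{Z\cap\{|y_1|>2^{-N},\ |\nabla w_j|\le\eta\ell_j\}}
\zeta(y')\,Q_\eta(y,\nabla w_j)\,dy\le aN\log2\;m_j\qquad\text{for all }N\geq 1.\label{layers}
\end{gather}

\smallskip\noindent
2. \emph{The numbers $m_j$ stay away from $\infty$ and from $0$.}
The trace and Poincar\'e inequalities give $m_j\le C\|\nabla w_j\|_{L^1}$. By
\eqref{jensen} and \eqref{control} we get $\Phi(m_j)\le Cm_j$. As $p>1$, the
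sequence $m_j$ is bounded.

Lemma \ref{differences} with $t=|h|/2$ and \eqref{control} give
$$\int_{B_1\cap(B_1-h)}|\phi_j(\cdot+h)-\phi_j|\le C|h|^{p-1-\alpha}m_j=C|h|^\alpha m_j .$$
So the functions $\phi_j/m_j$, minus their means, are bounded in
$W^{\alpha/2,1}(B_1)$, and a subsequence converges in $L^1$. Distinct values
of $\phi_j/m_j$ are at distance at least $c/m_j$. If $m_j\to0$, the limit is
therefore constant. This contradicts
$g_{R_j}(\nabla(\zeta*\phi_j)(0)/m_j)=1$. Hence, along a subsequence,
$m_j\to m\in(0,\infty)$ and $R_j\to R$.

\smallskip\noindent
3. \emph{Passage to the limit.}
By \eqref{control} and H\"older's inequality, $\nabla w_j$ is bounded in
$L^q(Z)$ for $1<q<p/(1+\alpha)$. Add constants on the two sides, keeping the
jump in $R_j^T\B$, so that the means of $w_j$ are bounded. Then a subsequence
converges weakly in $W^{1,q}$ on each side to some $w$, and the traces converge
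in $L^1$. Thus $\phi:=[w]\in R^T\B$ and $m=g_R(\nabla(\zeta*\phi)(0))$. Since
$|\{|\nabla w_j|>\eta\ell_j\}|\to0$, lower semicontinuity in \eqref{layers} gives
$$\int_{Z\cap\{|y_1|>t\}}\zeta\,Q_\eta(y,\nabla w)\,dy\le am\,(|\log t|+\log2),
\qquad 0<t<1 .$$
By Proposition \ref{linear} below, $\phi\in BV_{loc}(\{\zeta>0\})$ and
$\int\zeta\,dg_R(D\phi)\le am$. On the other hand,
$$\nabla(\zeta*\phi)(0)=-\int\phi\otimes\nabla\zeta=\lim_{t\to0^+}\int(\zeta-t)^+\,dD\phi ,$$
so that $m\le\int\zeta\,dg_R(D\phi)$. This is impossible, since $a<1$ and $m>0$.
\end{proof}

\begin{proposition}\label{linear}
Let $U:=\{\zeta>0\}$, and let $w$ be piecewise $W^{1,1}$ on $(-1,1)\times U$,
with $\phi:=[w]\in R^T\B$. Suppose that
$$I_0:=\limsup_{t\to0}\frac1{|\log t|}\int_{\{t<|x_1|<1\}\times U}
\zeta\,Q_\eta(x,\nabla w)\,dx<\infty .$$
Then $\phi\in BV_{loc}(U)$ and $\int_U\zeta\,dg_R(D\phi)\le I_0$.
\end{proposition}

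\begin{proof}
1. \emph{The jump has bounded variation.}
Let $\omega\Subset U$ be a disk. Summing over dyadic layers we find, for small $t$,
\begin{equation}\label{weighted}
\int_{(-1,1)\times\omega}\min\{1,|x_1|/t\}^\alpha\,|\nabla w|^2\,dx\le C|\log t| .
\end{equation}
Let $k(\tau):=\int_{(-\tau,\tau)\times\omega}(|x_1|/\tau)^\alpha|\nabla w|^2$.
By Fubini's theorem and \eqref{weighted},
$\int_t^1k(\tau)\,d\tau/\tau\le C|\log t|$. So $k$ is bounded along a sequence
$\tau\to0$. For these $\tau$ and for $|h|\le\tau$, Lemma \ref{differences}
bounds the $L^1$ norm of $\phi(\cdot+h)-\phi$ by $C\tau$. Hence
$\nabla(\zeta_\tau*\phi)$ is bounded in $L^1_{loc}(\omega)$, and
$\phi\in BV_{loc}(U)$. Since $\phi$ has discrete values, $D\phi$ is
concentrated on the jump set. Up to an $\mathcal H^1$-null set, this is covered
by countably many $C^1$ curves \cite{afp}.

\smallskip\noindent
2. \emph{Reduction to two dimensions.}
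Let $\nu$ be a weak$^*$ limit in $U$, along a sequence $t\to0$, of the measures
$|\log t|^{-1}\big(\int_{t<|x_1|<1}Q_\eta(x,\nabla w)\,dx_1\big)dx'$. Then
$\int\zeta\,d\nu\le I_0$, and it suffices to show that $\nu\ge g_R(D\phi)$.

Let $\Gamma$ be one of the curves and let $b\in R^T\B$ be the jump of $\phi$
across $\Gamma$. Take a Lebesgue point $x_0\in\Gamma$ of $b$ at which
$\nu\llcorner\Gamma$ has a density with respect to $\mathcal H^1$. Let $n$ be
the normal at $x_0$. Use orthonormal coordinates $(x_2,x_3)$ centered at $x_0$,
with $x_2$ along $n$. Locally $\Gamma=\{x_2=h(x_3)\}$, where $h(0)=h'(0)=0$.
Let $\chi\ge0$ be a smooth function of $x_3$ with integral one and with small
support around $0$. We claim that
\begin{equation}\label{density}
\psi(\bar b,n)\le\int_\Gamma\chi(x_3)\,d\nu,\qquad
\bar b:=\int\chi(x_3)\,b(h(x_3),x_3)\,dx_3 .
\end{equation}
When $\chi$ concentrates at $0$, this shows that the density at $x_0$ is at
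least $\psi(b(x_0),n)\ge g_R(b(x_0)\otimes n)$, as required.

Set $\tilde w(x):=w(x_1,x_2+h(x_3),x_3)$. As $h'$ is small,
$Q(x,\nabla\tilde w)$ is at most $Q_\eta(x,\nabla w)$ at the corresponding
point. The function $\bar w(x_1,x_2):=\int\chi\tilde w\,dx_3$ is piecewise
$W^{1,1}$ near the origin and satisfies the analogue of \eqref{weighted}. Its
jump $\bar\phi(x_2)$ has one-sided limits at $0$, which differ by $\bar b$.
The remaining averaged derivative,
$\int\chi\,\partial_3\tilde w\,dx_3=-\int\chi'\tilde w\,dx_3$, is piecewise
$W^{1,1}$ in two variables and hence lies in $L^2$. Its contribution
disappears on dividing by $|\log t|$. By Jensen's inequality, \eqref{density}
thus follows once we prove that, for every small $\lambda>0$,
\begin{equation}\label{plane}
\liminf_{t\to0}\frac1{|\log t|}\int_{B_\lambda\cap\{|x_1|>t\}}
Q(x,\nabla\bar w)\,dx_1dx_2\ge\psi(\bar b,n).
\end{equation}

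\smallskip\noindent
3. \emph{Proof of \eqref{plane}.}
Put $z(s,\theta):=\bar w(e^{-s}\ee)$ and $T:=|\log t|$. In these variables
$Q(x,\nabla\bar w)\,dx$ becomes
$Q(\ee,\partial_\theta z\otimes\ee'-\partial_sz\otimes\ee)\,ds\,d\theta$.
Fix $\xi\in C^1_c(0,1)$ with $\xi\ge0$ and $\int\xi=1$, and define
$$f_T:=\frac1T\int\xi\Big(\frac sT\Big)\partial_\theta z\,ds,\qquad
a_T:=-\frac1T\int\xi\Big(\frac sT\Big)\partial_sz\,ds
=\frac1{T^2}\int\xi'\Big(\frac sT\Big)z\,ds .$$
For $|x|>t$ we have $|\sin\theta|\le\min\{1,|x_1|/t\}$. Thus \eqref{weighted}
gives $\int_{|\log\lambda|}^T\int|\sin\theta|^\alpha|\nabla z|^2\,d\theta\,ds\le CT$.
Since $\alpha<1$, the Cauchy--Schwarz inequality shows that $f_T$ and $a_T$ are
equi-integrable on $(0,2\pi)$. It also shows that $\partial_\theta a_T=O(1/T)$
in $L^1$ on each half circle. The jumps of $a_T$ at $0$ and $\pi$ are $O(1/T)$,
because $\bar\phi$ is bounded.

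Along a subsequence realizing the lower limit, $a_T$ therefore tends to a
constant $a$, and $f_T\rightharpoonup f$ in $L^1$. Moreover
$$\int_0^{2\pi}\partial_\theta z\,d\theta=\bar\phi(-e^{-s})-\bar\phi(e^{-s})
\to-\bar b\quad\text{as }s\to\infty,$$
so that $\int f=-\bar b$. Fix $\sigma>0$. For large $T$, the points with
$|\sin\theta|>\sigma$ and $s/T\in\operatorname{supp}\xi$ lie in
$B_\lambda\cap\{|x_1|>t\}$. By Jensen's inequality and lower semicontinuity,
$\int_{|\sin\theta|>\sigma}Q(\ee,f\otimes\ee'+a\otimes\ee)\,d\theta$ is at most
$\|\xi\|_\infty$ times the left-hand side of \eqref{plane}. Let $\sigma\to0$
and then $\|\xi\|_\infty\to1$.
\end{proof}

\section{Compactness and lower bound}

In this section we rescale $u$ to $r^{-1}u(r\,\cdot)$. The cross-section
becomes $S$, the energy is divided by $r^3$, and the jump lies in $\e\B$, where
$\e:=1/r$. We first show that a single rotation serves for both halves of the rod.

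\begin{proposition}\label{across}
For every $B>0$ there are $C,\e_0>0$ such that the following holds. Let
$\e<\e_0$, and let $u$ be piecewise $W^{1,p}$ on $\R\times S$ with
$[u]\in\e R_0\B$, where $R_0\in SO(3)$. Set
$D_k:=\int_{\Om_k}\Phi(\dist(\nabla u,SO(3)))$. If $D_1\le B\e^2\log^2\e$, then
there is $R\in SO(3)$ such that
$$\int_{\Om_k}\Phi(|\nabla u-R|)\,dx\le Ck^2D_k\qquad\text{for }k=1,2,\dots$$
\end{proposition}

\begin{proof}
We may assume that $R_0=I$. It suffices to treat $k=1$. Indeed, by
Theorem \ref{rigidity} on overlapping slabs of length two, the rotation of
each slab in $\Om_k$ is then within $C(kD_k)^{1/2}$ of $R$.

Let $R^\pm$ be the rotations given by Theorem \ref{rigidity} on the two halves
of $\Om_1$, and put $\vartheta:=|R^+-R^-|$. We have to prove that
$\vartheta^2\le CD_1$. If this fails, there is a sequence with $\e\to0$,
$\vartheta>0$ and $D_1=o(\vartheta^2)$.

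We have $\|\nabla u-R^\pm\|_{L^1}\le C\sqrt{D_1}$ on the two halves. Also
$|(R^+-R^-)'|\ge c\vartheta$, since two columns determine a rotation. So, up to
constants and subsequences, $[u]/\vartheta$ converges in $L^1(S)$ to a
nonconstant affine function. Its distinct values are at distance at least
$c\e/\vartheta$, which forces $\ell:=\e/\vartheta\to0$.

Apply Theorem \ref{scales} with $\eta=1/2$ to $w=u-R^-x$. The integral on the
left of \eqref{key} is at least $c\vartheta$, by lower semicontinuity. The
right-hand side is at most $CD_1+C\vartheta^2\ell$. Dividing by $\e\vartheta$
we obtain
\begin{equation}\label{angle}
\log\frac1\vartheta\le C+\frac{CD_1}{\e\vartheta}.
\end{equation}
Now $D_1/(\e\vartheta)\le\sqrt B\,|\log\e|\sqrt{D_1}/\vartheta=o(|\log\e|)$, so
$\vartheta\ge\e^{1/2}$. Then $D_1/(\e\vartheta)\to0$, and \eqref{angle} gives
$\vartheta\ge c$.

Finally, among $c\e^{-2}$ disjoint cubes of side $\e$ centered on the interface
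there is one where $\int\Phi(|\nabla u-R^\pm|)\le C\e^2D_1=o(\e^3)$. Blowing up
this cube, we obtain $\B$-valued jumps that converge in $L^1$, up to constants,
to a nonconstant affine function. This is impossible.
\end{proof}

\begin{theorem}\label{lower}
Let $\delta\to0$ and $\delta/(\e\ld)\to\rho\in(0,\infty)$. Let
$[u_\delta]\in\e\B$ and $\int_{\R\times S}W(x,\nabla u_\delta)\le C\delta^2$.
Then, along a subsequence, there are rotations $R_\delta\to R$ and a piecewise
$H^1$ map $v$ such that
$(R_\delta^T\nabla u_\delta-I)/\delta\rightharpoonup\nabla v$ in $L^p(\Om_M)$
for every $M$, and
$$\liminf_{\delta\to0}\frac1{\delta^2}\int_{\R\times S}W(x,\nabla u_\delta)\,dx
\ge\I_\rho(R,v).$$
\end{theorem}

\begin{proof}
Since $\delta$ is comparable to $\e|\log\e|$ and $|H-I|\le C\delta$,
Proposition \ref{across} applies. It gives $R_\delta$ such that
$w_\delta:=R_\delta^Tu_\delta-x$ satisfies
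$\int_{\Om_M}\Phi(|\nabla w_\delta|)\le C_M\delta^2$. Hence
$v_\delta:=w_\delta/\delta$ has gradient bounded in $L^p(\Om_M)$. Up to
constants on each side, a subsequence converges weakly to some $v$, and the
jumps converge in $L^1(S)$.

Let $\ell:=\e/\delta\to0$. The restriction of $\nabla v_\delta$ to
$\{|x_1|>\ell,\ |\nabla v_\delta|\le\delta^{-1/2}\}$, extended by zero,
converges weakly in $L^2(\Om_M)$ to $\nabla v$. By (i) and (iii),
\begin{equation}\label{far}
\liminf_{\delta\to0}\frac1{\delta^2}\int_{\Om_M\setminus\Om_\ell}W(x,\nabla u_\delta)
\ge\int_{\Om_M}Q(x,\nabla v-A_x).
\end{equation}
Condition (iii) also gives, for $\delta$ small and all $G$,
$$f_\eta(x,G)\le W(x,I+G)+o_\eta(1)\,\Phi(|G|)+C_\eta\delta^2,$$
where $o_\eta(1)\to0$ as $\eta\to0$. Inserting this in \eqref{key} we get
$$(1-\eta)\frac\e\delta\log\frac1{\ell_0\delta}
\int_{S_\ell}g_{R_\delta}\big(\nabla(\zeta_\ell*[v_\delta])\big)
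\le\frac1{\delta^2}\int_{\Om_\ell}W(x,\nabla u_\delta)+o_\eta(1)+C_\eta\ell .$$
As $\delta\to0$, the lower limit of the left-hand side is at least
$(1-\eta)\rho^{-1}\int_Sg_R(D[v])$. Add \eqref{far}, and let $\eta\to0$ and
$M\to\infty$.
\end{proof}

\section{Upper bound}

We return to atomic units. As in \cite{cgm23}, the network is made of
superposed families of parallel lines. We shift the families at random, which
makes their interaction easy to estimate.

\begin{proposition}\label{network}
Let $R\in SO(3)$, $\eta>0$, $\delta\to0$ and $\delta r\to\infty$. Let finitely
many nonoverlapping polygons $T$ cover a neighborhood of $\overline S$, and let
$\varphi_\delta,\varphi$ be affine on each $T$, with
$\nabla\varphi_\delta\to\nabla\varphi$. Suppose that
$|\nabla y_\delta-I|\le C\delta$ and $[y_\delta]=\delta r\varphi_\delta(\cdot/r)$.
Then there are $L>0$ and maps $w_\delta$, vanishing for $|x_1|\ge L/\delta$,
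such that $[y_\delta+w_\delta]\in R^T\B$ and
$$\limsup_{\delta\to0}\frac1{\delta\ld r^2}\int_{(-L/\delta,L/\delta)\times rS}
W(x,\nabla y_\delta+\nabla w_\delta)\,dx\le\int_Sg_R(\nabla\varphi)\,dx'+\eta .$$
\end{proposition}

\begin{proof}
1. \emph{One family.}
Given $b$ and $n$, let $(f,a)$ be optimal in \eqref{psi}. In the plane with
coordinates $y=(y_1,s)=|y|(\sin\theta,\cos\theta)$, the function
$V:=a\log|y|+\int_0^\theta f$ has jump $b\,1_{\{s>0\}}$ across $\{y_1=0\}$.
Multiply $V$ by a cut-off function which equals one in $B_{1/4}$ and is
supported in $B_{1/2}$, and sum its integer translates in $s$. The jump of the
result differs from $b(\lfloor s\rfloor-s)$ by a periodic Lipschitz function,
which we correct by a Lipschitz function on $\{0<y_1<1\}$.

We obtain a map $z$, which is $1$-periodic in $s$ and vanishes for $|y_1|\ge1$,
with
$$[z]=b(\lfloor s\rfloor-s),\qquad|z|\le C(1+|\log d|),\qquad|\nabla z|\le C/d ,$$
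where $d:=\dist(y,\{0\}\times\Z)$. Moreover $\nabla z=\nabla V+O(1)$ in $B_{1/4}$.

\smallskip\noindent
2. \emph{One polygon.}
On $T$, choose an almost optimal decomposition
$\nabla\varphi=\sum t_ib_i\otimes n_i$. By adding pairs $\pm b\otimes n$ with
small weights, we may assume that the $b_i\otimes n_i$ span $\R^{3\times2}$.
Then $\delta\nabla\varphi_\delta=\sum\tau_ib_i\otimes n_i$ with
$\tau_i/\delta\to t_i>0$. Let $z_i$ correspond to $(b_i,n_i)$, let $\xi_i$ be
independent and uniformly distributed in $[0,1]$, and set
$$w_T(x):=\sum_iz_i(\tau_ix_1,\tau_ix'\cdot n_i+\xi_i)
+c_T(1-\delta x_1)^+1_{\{x_1>0\}} .$$
On $rT$ the jump of $y_\delta+w_T$ is
$\sum b_i\lfloor\tau_ix'\cdot n_i+\xi_i\rfloor$ plus a constant. We choose a
bounded vector $c_T=c_T(\xi)$ so that this constant lies in $R^T\B$.

Let $G_i$ be the gradient of the $i$th summand. Taking the expectation $\E$
amounts to averaging over a period. Hence, for every $x'$ and every fixed
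$\lambda\ge1$,
\begin{gather*}
\int_{|x_1|>\lambda}\E\,Q(x,G_i)\,dx_1\le\tau_i\psi(b_i,n_i)\ld+C\delta,\qquad
\int_{|x_1|>\lambda}\E|G_i|^2\,dx_1\le C\delta\ld,\\
\int_\R(\E|G_i|)^2\,dx_1\le C\delta,\qquad
\int_{|x_1|<\lambda}\E\,\Phi(|G_i|)\,dx_1\le C_\lambda\delta .
\end{gather*}
The last bound uses $p<2$. For $|x_1|>\lambda$ we have $|G_i|\le C/\lambda$, so
we may expand $W$ by (iii). By independence and the third bound, the products
of different $G_i$ contribute $O(\delta)$. The same is true of all terms
containing a factor $O(\delta)$. For $|x_1|<\lambda$ we use (ii). Taking
$\lambda$ large, we obtain, uniformly in $x'$,
\begin{equation}\label{column}
\E\int_{|x_1|<L/\delta}W(x,\nabla y_\delta+\nabla w_T)\,dx_1
\le\Big(\sum_it_i\psi(b_i,n_i)+o(1)\Big)\delta\ld .
\end{equation}

\smallskip\noindent
3. \emph{Patching.}
Let $\chi_T(x):=(\zeta_{|x_1|}*1_{rT})(x')$ and $w_\delta:=\sum_T\chi_Tw_T$.
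Since $\chi_T$ has trace $1_{rT}$, the jump condition holds. At points of $rT$
at distance more than $L/\delta$ from the edges we have $w_\delta=w_T$, and
\eqref{column} applies. The remaining $x'$ form a set of area $O(r/\delta)$.
There the terms $\chi_T\nabla w_T$ and $\nabla y_\delta-I$ contribute $O(r\ld)$
to the expected energy.

The gradient of $\chi_T$ is bounded by $C/|x_1|$ and vanishes at distance more
than $|x_1|$ from the edges. Since $\E|w_T|^2\le C$, the terms
$w_T\otimes\nabla\chi_T$ contribute at most
$Cr\int_0^{L/\delta}t\,\Phi(1/t)\,dt=O(r\ld)$. These errors are negligible,
because $\delta r\to\infty$. We conclude by choosing shifts for which the
energy does not exceed its expectation.
\end{proof}

\begin{theorem}\label{upper}
As $\delta\to0$ we have $\limsup\delta^{-2}\gh^0(1)\le\M(0)$. If
$\delta r/\ld\to\rho$, then
$$\limsup\frac{\gh(r)}{\delta^2r^3}\le\M(\rho)\ \text{ for }\rho\in(0,\infty),\qquad
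\limsup\frac{\gh(r)}{\delta\ld r^2}\le\kappa|S|\ \text{ for }\rho=\infty .$$
\end{theorem}

\begin{proof}
Let $\rho\in(0,\infty)$ and let $(R,v)$ minimize $\I_\rho$. Choose $M$ so that
the elastic energy of $v$ in $\Om_M\setminus\Om_{M-1}$ is small. Replace $v$ by
$v(x_1,\lambda x')$, with $\lambda<1$ close to $1$, and mollify in $x'$. This
changes $v$ little in $H^1$ on each half of $\Om_M$. By convexity, it increases
$\int_Sg_R(D[v])$ by at most a factor $1/\lambda$.

The jump is now smooth, and $v-[v]1_{\{x_1>0\}}\in H^1(\Om_M)$. Approximate
the latter by a smooth map, and approximate $[v]$ in $W^{1,\infty}$ by a
piecewise affine map $\varphi$. So we may assume that $v$ is piecewise
Lipschitz on $\Om_M$ and that $[v]=\varphi$.

Put $y_\delta:=x+\delta rv(x/r)$, and let $w_\delta$ be given by
Proposition \ref{network}. By (iii), the energy of $y_\delta$ in $r\Om_M$ is
$\delta^2r^3(\int_{\Om_M}Q(x,\nabla v-A_x)+o(1))$. Close the ends of
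$y_\delta+w_\delta$ by Lemma \ref{ends}, rescaled, and rotate the result by
$R$. This gives admissible maps and proves the bound by $\M(\rho)$. The same
argument with $[v]=0$ and $w_\delta=0$ proves the bound for $\gh^0$.

For $\rho=\infty$, let $(R,K)$ be optimal for $\kappa$. Take $y_\delta:=x$ for
$x_1<0$ and $y_\delta:=e^{\delta K}Hx$ for $x_1>0$. This map has zero energy,
and $\delta^{-1}\nabla[y_\delta]\to(A+K)'$. Apply Proposition \ref{network}
with a single polygon, and rotate by $R$.
\end{proof}

\section{Competition between elastic deformation and dislocations}

\begin{theorem}\label{main}
Assume {\rm(i)--(iii)}. For every $H$ with $\det H>0$, the limit
$\Sigma(H):=\lim_{r\to\infty}\gh(r)/|rS|$ exists, is finite, and does not
depend on $S$. If $H=I+\delta A$ and $\delta\to0$, then
\begin{equation}\label{uniform}
\sup_{r>0}\left|\frac{\gh(r)}{\delta^2r^3\,\M(\delta r/\ld)}-1\right|\to0,
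\qquad\frac{\gh^0(1)}{\delta^2}\to\M(0),\qquad
\frac{\Sigma(H)}{\delta\ld}\to\kappa .
\end{equation}
\end{theorem}

\begin{proof}
Let $\gamma(\omega)$ be the infimum for the cross-section $\omega$. It is
invariant under translations. Restricting competitors shows that it is
superadditive on disjoint sets, an observation used in \cite{fpp}. For fixed
$H$, decompose $(H-I)'$ and add the corresponding families to $H_xx$, as in
step 2 of Proposition \ref{network}. This gives $\gamma(\omega)\le C|\omega|$.

Let $\Sigma$ be the supremum of $\gamma(\omega)/|\omega|$ over all squares with
sides parallel to the axes. Packing $rS$ with translates of a fixed square
gives $\liminf\gh(r)/|rS|\ge\Sigma$. Next enclose $rS$ in a square of side $Cr$
and pack the complement in the same way. This gives
$\limsup\gh(r)/|rS|\le\Sigma$.

For the first limit in \eqref{uniform} it suffices to consider sequences with
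$\delta r/\ld\to\rho\in[0,\infty]$. For $\rho\in(0,\infty)$ the claim follows
from Theorems \ref{lower} and \ref{upper} and Lemma \ref{limit}.

Let $\rho=0$. The upper bound follows from $\gh\le\gh^0$. If $u$ is admissible
and $k$ is a positive integer, then $ku(\cdot/k)$ is admissible as well. Thus
$\gh(kr)\le k^3\gh(r)$. Choosing $k$ with $k\delta r/\ld\to\bar\rho>0$, we get
$\liminf\gh(r)/(\delta^2r^3)\ge\M(\bar\rho)$, and we let $\bar\rho\to0$. This
also proves the second limit.

Let $\rho=\infty$. The upper bound is in Theorem \ref{upper}. Pack $rS$ with
squares of side $\bar\rho\ld/\delta=o(r)$ and apply the case
$\rho=\bar\rho$ to each of them. If $\M_\square$ is the function $\M$ of the
unit square, we get
$$\liminf\frac{\gh(r)}{\delta\ld\,|rS|}\ge\bar\rho\,\M_\square(\bar\rho).$$
By Lemma \ref{limit}, the right-hand side tends to $\kappa$ as
$\bar\rho\to\infty$, and $\delta^2r^3\M(\delta r/\ld)$ is asymptotic to
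$\kappa\delta\ld|rS|$. This proves the first limit. The third one follows from
it by letting $r\to\infty$ for fixed $\delta$.
\end{proof}

\begin{remark}\rm
Let $\B=\Z^3$ and $A=-I$, and let $Q_1=Q_2$ be isotropic, with shear modulus
$\mu$ and Poisson ratio $\nu\in(-1,1/2)$. By \cite{hl},
$$\psi(b,n)=\kappa_0\big(|b|^2-\nu\,(b\cdot(e_1\times n))^2\big),\qquad
\kappa_0:=\frac{\mu}{4\pi(1-\nu)}.$$
We claim that $\psi(b,n)\ge\kappa_0t$ for $|b|\ge1$, where $t:=|b\cdot n|$.
This is clear for $\nu\le0$. For $\nu>0$ we have
$\psi/\kappa_0\ge(1-\nu)\max\{1,t^2\}+\nu t^2\ge t$. Every decomposition of
$(K-I)'$ satisfies $\sum t_i\,b_i\cdot n_i=-2$, so $\kappa\ge2\kappa_0$. The
square grid of edge dislocations gives equality. Hence
$$\Sigma((1-\delta)I)=\Big(\frac{\mu}{2\pi(1-\nu)}+o(1)\Big)\delta\ld .$$
\end{remark}

From now on $S$ is the unit disk. Let $v_0$ be a minimizer for $\M(0)$, let
$\sigma_0:=DQ(x,\nabla v_0-A_x)$ be its stress, and let
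$t_0:=\sigma_0(0,\cdot)e_1$ be the traction on the interface. Define
\begin{equation}\label{rhoc}
\frac1{\rho_c}:=\sup\Big\{\int_St_0\cdot\varphi\;:\;R\in SO(3),\
\varphi\in C^1(\overline S;\R^3),\ \int_Sg_R(\nabla\varphi)\le1\Big\}.
\end{equation}

\begin{lemma}\label{coherent}
For $|x_1|\ge1$ we have $|\nabla v_0|\le C$ and $|\sigma_0|\le Ce^{-c|x_1|}$.
There is $s\in(0,1)$ such that $\nabla v_0\in L^{2/s}(\Om_1)$ and
\begin{equation}\label{edge}
|\nabla v_0|+d\,|\nabla_{x'}\nabla v_0|\le Cd^{-s},\qquad d:=1-|x'| .
\end{equation}
If $Q_1=Q_2$, every $s\in(0,1)$ is allowed. In all cases $0<\rho_c<\infty$.
\end{lemma}

\begin{proof}
Compare $v_0$ with the map obtained by cutting it off to stress-free affine
maps in $\{M<|x_1|<M+1\}$. Korn's inequality gives
$\int_{|x_1|>M}|\sigma_0|^2\le C\int_{M<|x_1|<M+1}|\sigma_0|^2$, and hence
exponential decay. The mean rotations of consecutive slabs then have summable
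increments. The Schauder estimates for the traction problem \cite{adn} give the
first assertion.

Suppose that $z\in H^1$ solves $\operatorname{div}(DQ(x,\nabla z)+F)=0$, with
the natural condition on the lateral boundary. Then
$$\|\nabla z\|_{L^q(\Om_k)}\le C\big(\|z\|_{L^2(\Om_{k+1})}+\|F\|_{L^q(\Om_{k+1})}\big).$$
This holds for some $q>2$ by the reverse H\"older argument \cite{gia} and
Korn's inequality. If $Q_1=Q_2$, it holds for all $q\in(2,\infty)$ by the
$W^{1,q}$ theory of the traction problem (see \cite{gss}).

Apply this first to $v_0$, and then to its difference quotients along rotations
of $x'$. These rotations preserve the rod and the interface and change the
coefficients smoothly, so $F$ is bounded in $L^q$ in terms of
$1+\|\nabla v_0\|_{L^q}$. Thus $\nabla v_0$ and its angular derivative are
locally in $L^q$, up to the boundary. The Sobolev inequality in the angle gives
$\int_{B_{d/2}(x)}|\nabla v_0|^q\le Cd$. The mean of $|\nabla v_0|^2$ on this
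ball is then at most $Cd^{-4/q}$. For systems whose coefficients and data
depend only on $x_1$, the gradient and its $x'$-derivatives satisfy the usual
interior $L^\infty$--$L^2$ estimates \cite{ckv}. This proves \eqref{edge} with
$s=2/q$.

The resultant $\int_S\sigma_0e_1\,dx'$ is independent of $x_1$ and decays, so it
vanishes. Let $\bar\varphi$ be the mean of $\varphi$. The trace inequality on
concentric circles and \eqref{edge} give
$\int t_0\cdot\varphi\le C\int d^{-s}|\varphi-\bar\varphi|\le C\int|\nabla\varphi|$.
Hence $\rho_c>0$. If $t_0=0$, each half of the rod would be free of tractions,
so that $\sigma_0=0$. This contradicts $\M(0)>0$. Hence $\rho_c<\infty$.
\end{proof}

Integration by parts and the vanishing of the resultant give, for $M\ge1$,
\begin{equation}\label{parts}
\int_{\Om_M}\sigma_0:\nabla z=-\int_St_0\cdot[z]
+O\big(e^{-cM}\|\nabla z\|_{L^1(\Om_M)}\big)
\end{equation}
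whenever $z$ is piecewise $W^{1,1}$ and
$\int_{-M}^M\|\nabla z(x_1,\cdot)\|_\infty\,dx_1<\infty$.

We call $\min_{b\in\B}|\{[u]\ne b\}|$ the \emph{slipped area} of $u$.

\begin{theorem}\label{critical}
Assume {\rm(i)--(iii)}, let $W_1,W_2$ be of class $C^3$ near $I$, and let $S$
be the unit disk. Given $0<\rho_1<\rho_c<\rho_2$, there is $c>0$ such that the
following holds for all small $\delta$.

{\rm(a)} If $r\ge\rho_2\ld/\delta$, then $\gh(r)\le(1-c)\gh^0(r)$.

{\rm(b)} If $r\le\rho_1\ld/\delta$, then every admissible $u$ with
$E(u)\le\gh^0(r)+\delta^4r^3$ has slipped area at most $\delta^cr^2$. If
$Q_1=Q_2$, the slipped area is at most $\delta^{1/2}$.
\end{theorem}

Since $\gh\le\gh^0$, part (b) applies in particular to all almost minimizers.

\begin{proof}
For $z:=\varphi(x')(1-x_1)^+1_{\{x_1>0\}}$ and $t>0$, formula \eqref{parts} gives
$$\I_{\rho_2}(R,v_0+tz)=\M(0)-t\int_St_0\cdot\varphi
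+\frac t{\rho_2}\int_Sg_R(\nabla\varphi)+O(t^2).$$
By \eqref{rhoc} we get $\M(\rho_2)<\M(0)$, and (a) follows from Theorem \ref{main}.

We turn to (b). Replacing $u$ by $ku(\cdot/k)$ for a suitable integer $k$, we
may assume that $\rho_1/2\le\delta r/\ld\le\rho_1$. We rescale to the
cross-section $S$, so that $[u]\in\e\B$ and the energy is at most
$\gh^0(1)+\delta^4$. Fix $\tau\in(0,1/20)$ with
\begin{equation}\label{tau}
(1-\tau)^2(1-2\tau)\rho_c>\rho_1 .
\end{equation}
With $s$ from Lemma \ref{coherent}, set
\begin{gather*}
\Lambda:=\lceil\log^2\delta\rceil,\qquad\lambda:=\delta^{\tau/s},\qquad
\beta:=\delta^{1-\tau},\qquad\ell:=\e\,\delta^{2\tau-1},\\
m:=\min\{\tau(1-s)/(8s),\,1-2\tau\}.
\end{gather*}
If $Q_1=Q_2$, we take $s$ so small that $m=1-2\tau$.

\smallskip\noindent
1. \emph{An approximate equilibrium without dislocations.}
For $0<a\le1/4$ let $J_a\varphi(x'):=(\zeta_a*\varphi)((1-2a)x')$. This
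operator acts on functions on $S$, and on maps on the rod section by section.
Put $u_0:=x+\delta J_\lambda v_0$, and define $\sigma_\lambda$ by duality:
$$\int\sigma_\lambda:\nabla z=\int\sigma_0:\nabla J_\lambda z,\qquad
\sigma_\lambda:=J_\lambda^*\big(\sigma_0\operatorname{diag}(1,1-2\lambda,1-2\lambda)\big).$$
By \eqref{edge}, $|\nabla J_\lambda v_0|+|\sigma_\lambda|+|J_\lambda^*t_0|\le
C\lambda^{-s}=C\delta^{-\tau}$. On every slab of length one,
$$\|\nabla J_\lambda v_0-\nabla v_0\|_{L^2}+\|\sigma_\lambda-\sigma_0\|_{L^2}
\le C\lambda^{(1-s)/8}\le C\delta^m .$$
To see this, use \eqref{edge} where $d>\lambda^{1/4}$, and H\"older's
inequality with exponent $2/s$ elsewhere. Consequently
$|\nabla u_0-I|\le C\beta$, and the residual stress
$Y:=\partial_FW(x,\nabla u_0)-\delta\sigma_\lambda$ satisfies
\begin{equation}\label{residual}
|Y|\le C\beta,\qquad\|Y\|_{L^2(\Om_\Lambda)}\le C\Lambda^{1/2}\delta^{1+m}.
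\end{equation}
By Lemma \ref{ends}, $\gh^0(1)\le\int_{\Om_\Lambda}W(x,\nabla u_0)+C\delta^{2+2m}$.
Therefore
\begin{equation}\label{compare}
\int_{\Om_\Lambda}\big(W(x,\nabla u)-W(x,\nabla u_0)\big)\,dx\le C\delta^{2+2m}.
\end{equation}

\smallskip\noindent
2. \emph{Rigidity relative to $u_0$.}
Set
$$\Delta:=\dist(\nabla u,SO(3)\nabla u_0),\qquad D:=\int_{\Om_\Lambda}\Phi(\Delta),
\qquad D':=D+\delta^{2+7m/4}.$$
By Proposition \ref{across} there is a rotation $R_0$ such that
$w_0:=R_0^Tu-u_0$ satisfies $\int_{\Om_k}\Phi(|\nabla w_0|)\le Ck^3\delta^2$.
Let $\tilde u:=x+w_0$. At each point write $R_0^T\nabla u=P\nabla u_0+X$, with
$P\in SO(3)$ and $|X|=\Delta\le|\nabla w_0|$. Then
$|P-I|\le C\min\{|\nabla w_0|,1\}$ and
$\nabla\tilde u=P+(P-I)(\nabla u_0-I)+X$. Hence
$$\dist(\nabla\tilde u,SO(3))\le
\min\big\{|\nabla w_0|,\ \Delta+C\beta\min\{|\nabla w_0|,1\}\big\}.$$
Apply Proposition \ref{across} to $\tilde u$. We get $R_1$ with
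$|R_1-I|\le C\delta$ and
$\int_{\Om_k}\Phi(|\nabla\tilde u-R_1|)\le Ck^2(D+\beta^2\Lambda^3\delta^2)$ for
$k\le\Lambda$. Put $R:=R_0R_1$, $w:=R^Tu-u_0$ and $\phi:=[w]\in\e R^T\B$. Since
$|\nabla w|\le|\nabla\tilde u-R_1|+C\delta\beta$, we obtain
\begin{equation}\label{relative}
\int_{\Om_k}\Phi(|\nabla w|)\le Ck^2D'\qquad\text{for }k=1,\dots,\Lambda .
\end{equation}
Lemma \ref{differences} with $t=2a$ now gives
\begin{equation}\label{smoothing}
\|\phi-J_a\phi\|_{L^1(S)}+a\|\nabla J_a\phi\|_{L^1(S)}\le C\frac a\e D'
\qquad\text{for }\e\le a\le1/4 .
\end{equation}

\smallskip\noindent
3. \emph{The second-order term.}
Let $T:=W(x,\nabla u)-W(x,\nabla u_0)-\partial_FW(x,\nabla u_0):\nabla w$. We
claim that, for all small $\eta$ and with constants independent of $\eta$,
\begin{align}
T&\ge c\,\Phi(\Delta)-C\beta\,\Phi(|\nabla w|),\label{T1}\\
T&\ge f_\eta(x,\nabla w)-C(\eta+\beta)\,\Phi(|\nabla w|).\label{T2}
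\end{align}
The first inequality is an expansion of the kind used in \cite{zhang}. Let
$F_0:=\nabla u_0H_x^{-1}$ and $F:=R^T\nabla uH_x^{-1}$. Write $F=P(F_0+X)$, with
$P\in SO(3)$ and $|X|$ minimal. Then $|X|$ is comparable to $\Delta$, and
$XF_0^T$ is symmetric. In particular $Q_i(X)\ge c|X|^2$.

If $|X|$ is below a small constant, Taylor's formula gives
$$W_i(F)=W_i(F_0+X)\ge W_i(F_0)+DW_i(F_0):X+c|X|^2 .$$
By frame indifference, $DW_i(F_0)F_0^T$ is symmetric. Also
$|DW_i(F_0)|\le C\beta$ and $|\sym(P-I)|\le C|P-I|^2$. As
$F-F_0-X=(P-I)(F_0+X)$, it follows that
$$|DW_i(F_0):(F-F_0-X)|\le C\beta\big(|P-I|^2+|P-I||X|\big)\le C\beta\,\Phi(|\nabla w|).$$
If $|X|$ is above that constant, then $W_i(F)\ge c\,\Phi(\Delta)$ by (ii), and
the other two terms of $T$ are bounded by $C\beta\,\Phi(|\nabla w|)$. This
proves \eqref{T1}. Inequality \eqref{T2} follows from Taylor's formula where
$|\nabla w|\le\eta$, and from \eqref{T1} elsewhere.

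In $\Om_\ell$ we combine \eqref{T1} and \eqref{T2} with weights $\tau$ and
$1-\tau$. Outside $\Om_\ell$ we use \eqref{T1}. Let $\eta\le\tau$ and
$N:=\int_Sg_R(\nabla J_\ell\phi)$. Note that $\log(\ell/\e)=(1-2\tau)\ld$ and
$\e\ld\ge\delta/\rho_1$. Theorem \ref{scales} and \eqref{relative} then yield
\begin{equation}\label{second}
\int_{\Om_\Lambda}T\ge c\tau D
+\frac{(1-\tau)^2(1-2\tau)-o(1)}{\rho_1}\,\delta N-(C\eta+o(1))D' .
\end{equation}

\smallskip\noindent
4. \emph{The first-order term.}
Distinguishing the sets where $|\nabla w|\le1$ and $|\nabla w|>1$, we deduce
from \eqref{residual} and \eqref{relative} that
$$\Big|\int_{\Om_\Lambda}Y:\nabla w\Big|\le C\Lambda^{3/2}\delta^{1+m}\sqrt{D'}
+C\beta\Lambda^2D'=o(D').$$
Next apply \eqref{parts} to $J_\lambda w$. The error term is $o(D')$, because
$e^{-c\Lambda}$ is smaller than every power of $\delta$. Thus
$$\int_{\Om_\Lambda}\partial_FW(x,\nabla u_0):\nabla w
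=-\delta\int_St_0\cdot J_\lambda\phi+o(D').$$
Split $\phi=J_\ell\phi+(\phi-J_\ell\phi)$. By convexity,
$\int_Sg_R(\nabla J_\lambda J_\ell\phi)\le N/(1-2\lambda)$. Using \eqref{rhoc}
for the first part and \eqref{smoothing} for the second, we get
\begin{equation}\label{first}
\delta\int_St_0\cdot J_\lambda\phi\le\frac{\delta N}{(1-2\lambda)\rho_c}
+C\delta^{1-\tau}\frac\ell\e D'=\frac{1+o(1)}{\rho_c}\,\delta N+C\delta^\tau D' .
\end{equation}

\smallskip\noindent
5. \emph{Conclusion.}
Insert \eqref{second} and \eqref{first} in \eqref{compare}. By \eqref{tau}, the
coefficient of $\delta N$ is positive for small $\delta$. We are left with
$c\tau D\le(C\eta+o(1))D'$. For $\eta$ small this gives $D\le D'/2$, that is,
\begin{equation}\label{small}
D'\le2\delta^{2+7m/4}.
\end{equation}
By \eqref{smoothing} with $a=\e$ and the Sobolev--Poincar\'e inequality, there
is a constant vector $b_0$ with
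$$\|\phi-J_\e\phi\|_{L^1}\le CD',\qquad\|J_\e\phi-b_0\|_{L^2}\le CD'/\e .$$
A ball of radius $c\e$ around $b_0$ contains at most one point of $\e R^T\B$.
By Chebyshev's inequality, $\phi$ is therefore constant outside a set of
measure at most $C(D'/\e+D'^2/\e^4)$. In atomic units, the slipped area is at most
$$C\big(r^3D'+(r^3D')^2\big).$$
By \eqref{small} and $r\le C\ld/\delta$, this is at most $\delta^mr^2$. If
$Q_1=Q_2$, then $m>9/10$ and
$r^3D'\le C\delta^{7m/4-1}\ld^3=o(\delta^{1/2})$. This completes the proof.
\end{proof}

\end{document}
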